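# A short proof of the Li–Nguyen blow-up theorem for conformally invariant elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Nguyen proved that a large solution of $f(\lambda(A^u))=1$ consists of boundedly many well separated bubbles of comparable heights, each approximating the solution on a ball of definite radius. We give a short self-contained proof. It rests on an interior Lipschitz estimate for $u^{-1/(n-2)}$ that needs no upper bound on $u$. With this estimate, one rigidity lemma treats both the bubbles and the necks around them. One hypothesis of the theorem turns out to be unnecessary, and the constants do not depend on the equation.

## 1. Introduction

Let $n\ge3$. For a positive $C^2$ function $u$ put
$$A^u=-\tfrac{2}{n-2}u^{-\frac{n+2}{n-2}}\nabla^2u+\tfrac{2n}{(n-2)^2}u^{-\frac{2n}{n-2}}\nabla u\otimes\nabla u-\tfrac{2}{(n-2)^2}u^{-\frac{2n}{n-2}}|\nabla u|^2I,$$
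and let $\lambda(A^u)$ be its vector of eigenvalues. Throughout we assume:

- **(H1)** $\Gamma\subset\{\lambda\in\mathbb R^n:\sum\lambda_i>0\}$ is open and symmetric, and $\Gamma+(0,\infty)^n\subset\Gamma$.
- **(H2)** $f\in C^1(\Gamma)$ is symmetric, and $\partial_if>0$ for all $i$.
- **(H3)** $(2,\dots,2)\in\Gamma$ and $f(2,\dots,2)=1$.

A *solution* is a positive $C^2$ function $u$ with $\lambda(A^u)\in\Gamma$ and $f(\lambda(A^u))=1$. The standard bubbles
$$U^{\bar x,\mu}(x)=\mu\big(1+\mu^{\frac4{n-2}}|x-\bar x|^2\big)^{-\frac{n-2}2}$$
are solutions. We write $B_r=B_r(0)$.

**Theorem.** *There are constants $\bar m,K$ depending only on $n$, and for each $\epsilon\in(0,\frac12]$ constants $\delta_*,C_*>0$ depending only on $n$ and $\epsilon$, with the following property. If $u$ is a solution in $B_3$ with $\sup_{B_1}u\ge C_*$, then there are points $x^1,\dots,x^m\in B_2$, $1\le m\le\bar m$, such that:*

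(i) $u(x^1)\ge\sup_{B_1}u$;

(ii) $|x^i-x^j|\ge1/K$ *for* $i\ne j$;

(iii) $1/K\le u(x^i)/u(x^j)\le K$ *for all* $i,j$;

(iv) $|u-U^{x^i,u(x^i)}|\le\epsilon\,U^{x^i,u(x^i)}$ *in* $B_{\delta_*}(x^i)$;

(v) *with $d(x)=\min_i|x-x^i|$,*
$$\frac1{K\,d(x)^{n-2}u(x^1)}\le u(x)\le\frac K{d(x)^{n-2}u(x^1)}\qquad\text{for }x\in B_{3/2}\setminus\bigcup_iB_{\delta_*}(x^i);$$

(vi) $u(x^i)=\sup_{B_{\delta_*}(x^i)}u$.

This is the main theorem of Li and Nguyen [LN, Theorem 1.3], with (v) in a sharp form. Statements and numbering refer to the arXiv version of [LN]. The version for sequences, [LN, Theorem 1.4], follows by passing to a subsequence on which $m$ is constant.

**The form of (v).** In [LN], both sides of (v) are printed with $\delta_*$ in place of $d(x)$. Since $\delta_*\le d(x)\le4$, our (v) implies the printed upper bound. It also implies the printed lower bound, with $K(4/\delta_*)^{n-2}$ in place of $K$. The constant in that one inequality has to depend on $\epsilon$: the Appendix shows that the printed statement is otherwise false, even for the Yamabe equation. This is the only correction needed.

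### Previous results

For the Yamabe equation $-\Delta u=n(n-2)u^{\frac{n+2}{n-2}}$, the theorem is due to Schoen [S], and entire solutions were classified by Caffarelli, Gidas and Spruck [CGS]. For general $f$, A. Li and Y.Y. Li [LL] proved the Liouville theorem and the $\sup\cdot\inf$ Harnack inequality. Local gradient estimates for solutions bounded above are due to Guan and Wang [GW] for $\sigma_k$, to Li [L2] for homogeneous $f$, and to [LN] in general. The Liouville theorems were later extended in [LNW] and [CLL].

The only proof of the Theorem for general $f$ that I know is the one in [LN]. It uses:

- a gradient estimate under two-sided bounds;
- two Liouville theorems for limits of solutions, one of which needs a maximum principle for isolated singularities;
- a gradient estimate under an upper bound, proved by blowing up Hölder seminorms;
- an integral estimate on the neck and a small-energy regularity lemma;
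- an energy bound derived from the Harnack inequality of [LL].

### What is new

The proof below uses none of these results. Its main new ingredient is the estimate
$$\operatorname{dist}(x,\partial B)\,\big|\nabla u^{-\frac1{n-2}}(x)\big|\le3\max_{\bar B}u^{-\frac1{n-2}}$$
for solutions on a closed ball $\bar B$ (Lemma 2). It makes rescalings of $u^{-2/(n-2)}$ compact even across points where $u$ blows up. Lemma 3 shows that the limits are quadratic polynomials, with leading coefficient prescribed by the minimum of $u$ on one distant sphere. Using the same sphere at every scale gives the bubble and its whole neck at once (Proposition 4). A covering argument finishes the proof.

Beyond conformal invariance, we need only textbook facts: the linear maximum principle and Hopf lemma, the Green and Poisson kernels of a ball, and Rademacher's theorem.

The result is also stronger than that of [LN]. The constants are independent of $(f,\Gamma)$, and we drop the hypothesis that $\sum\lambda_i$ is bounded away from zero on $\{f\ge1\}$.

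## 2. Moving spheres and the Lipschitz estimate

We work with
$$w=u^{-\frac2{n-2}},\qquad A^u=A[w]:=w\nabla^2w-\tfrac12|\nabla w|^2I,$$
and also call $w$ a solution. The bubble $U^{\bar x,\mu}$ corresponds to $t+|x-\bar x|^2/t$, where $t=\mu^{-2/(n-2)}$. We use three elementary facts.

**(a) Invariance.** If $w$ is a solution, so are $y\mapsto w(x+ry)/r$ and
$$w_{x,s}(y)=\frac{|y-x|^2}{s^2}\,w(y^*),\qquad y^*=x+\frac{s^2(y-x)}{|y-x|^2}.$$

**(b) Superharmonicity.** We have $\Delta u<0$, because $0<\operatorname{tr}A^u=-\frac2{n-2}u^{-\frac{n+2}{n-2}}\Delta u$.

**(c) Touching.** By (H1) and (H2), two distinct points of $\{f=1\}$ are never ordered coordinatewise. For $q=a|y-p|^2+b$ one has $A[q]=2ab\,I$. If $q$ touches a solution $w$ from above at an interior point, then $A[w]\le2ab\,I$ there, so $ab\ge1$ by (H3). Likewise, $ab\le1$ if $q$ touches from below.

The first lemma is the standard moving sphere argument; see [LZ], [LL]. We include its proof.

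**Lemma 1.** *Let $w$ be a solution near a closed ball $\bar B$, and let $\bar B_S(x)\subset B$. Suppose that $w_{x,s}>w$ on $\partial B$ for all $0<s\le S$. Then*
$$w_{x,S}\ge w\ \text{ in }\bar B\setminus B_S(x),\qquad (y-x)\cdot\nabla w(y)<w(y)\ \text{ for }y\in\partial B_S(x).$$

*Proof.* Translate so that $x=0$, and put $\phi_s=w_{0,s}-w$ on $D_s=\bar B\setminus B_s$.

We first derive a linear inequality for $\phi_s$. For each compact $\Sigma\subset\{f=1\}$ there is $N>0$ with
$$\sum_i(\beta_i-\alpha_i)\le N\max_i(\alpha_i-\beta_i)\qquad(\alpha,\beta\in\Sigma).$$
For $\alpha$ close to $\beta$, this follows from the mean value identity $\sum_i\partial_if(\xi)(\beta_i-\alpha_i)=0$, whose coefficients lie between two positive constants. For the other pairs, the maximum has a positive lower bound by (c) and compactness.

Apply this to the ordered eigenvalues $\alpha$ of $A[w]$ and $\beta$ of $A[w_{0,s}]$ on $D_s$. Let $H=A[w_{0,s}]-A[w]$, and let $e=e(y)$ be a unit eigenvector for its least eigenvalue. Then $\beta_i-\alpha_i\ge H(e,e)$ for all $i$, so $\operatorname{tr}H+NH(e,e)\le0$. Since $H=w\nabla^2\phi_s+O(|\phi_s|+|\nabla\phi_s|)$, we get
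$$\Delta\phi_s+N\nabla^2\phi_s(e,e)\le C(|\phi_s|+|\nabla\phi_s|)\quad\text{in }D_s.\tag{1}$$
This inequality is uniformly elliptic with bounded coefficients. So the strong maximum principle and the Hopf lemma [GT, §3.2] apply whenever $\phi_s\ge0$. The sizes of $N$ and $C$ play no role.

Now let $g(y)=w(y)/|y|$, so that $\phi_s(y)=|y|\,(g(y^*)-g(y))$. For $y\in D_s$, let $Q(s,y)$ be the mean of $-\partial_rg$ over the radial segment $[y^*,y]$. Then $Q$ is continuous. It has the sign of $\phi_s(y)$ when $|y|>s$, and when $|y|=s$,
$$Q(s,y)=\frac{w(y)-y\cdot\nabla w(y)}{s^2}=\frac{\partial_r\phi_s(y)}{2s}.$$
So it suffices to prove that $Q>0$ for all $0<s\le S$.

This holds for small $s$, because $\partial_rg<0$ near the origin and $g\to\infty$ at the origin. If it fails somewhere, there is a least $s$ for which $Q(s,\cdot)$ is not everywhere positive. By continuity $\phi_s\ge0$, and by hypothesis $\phi_s>0$ on $\partial B$. By (1), $\phi_s>0$ for $|y|>s$ and $\partial_r\phi_s>0$ for $|y|=s$. Thus $Q(s,\cdot)>0$, a contradiction. ∎

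Moving spheres were used in [LN, Theorem 2.1], following earlier work of Li and his collaborators, to bound $|\nabla\ln u|$ in terms of $\sup u/\inf u$. For the power $v=u^{-1/(n-2)}$, the upper bound on $u$ is not needed.

**Lemma 2.** *If $w$ is a solution near a closed ball $\bar B$, then $v=\sqrt w$ satisfies*
$$\operatorname{dist}(\cdot,\partial B)\,|\nabla v|\le3\max_{\bar B}v\quad\text{in }B.$$

*Proof.* Let the left side attain its maximum at $x_0$. Put $d=\operatorname{dist}(x_0,\partial B)$, $L=|\nabla v(x_0)|$ and $V=\max_{\bar B}v$, and suppose that $Ld>3V$. By the choice of $x_0$,
$$|\nabla v|\le\tfrac54L\quad\text{in }\bar B_{d/5}(x_0).$$
Set
$$S=\frac{v(x_0)}{2L}\le\frac d6,\qquad x=x_0-\frac SL\nabla v(x_0).$$
Then $\bar B_S(x)\subset B$, $x_0\in\partial B_S(x)$, and
$$(x_0-x)\cdot\nabla w(x_0)=2SL\,v(x_0)=w(x_0).\tag{2}$$

Let $y\in\partial B$ and $0<s\le S$. Then $|y-x|\ge\frac56d\ge5S$. Hence $|y^*-x|\le\frac15S$ and $|y^*-x_0|\le\frac65S\le\frac15d$. It follows that
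$$v(y^*)\ge2LS-\tfrac54L\cdot\tfrac65S=\tfrac12LS,$$
and therefore
$$\sqrt{w_{x,s}(y)}=\frac{|y-x|}s\,v(y^*)\ge\frac5{12}Ld>V\ge\sqrt{w(y)}.$$
So Lemma 1 applies, and its second conclusion contradicts (2). ∎

The statements of Lemmas 1 and 2 are homogeneous in $w$. They therefore hold for positive constant multiples of solutions.

## 3. All blow-up limits are quadratic

In the next lemma, and in the proof of Proposition 4, the pair $(f,\Gamma)$ may depend on $k$.

**Lemma 3.** *Let $\rho_k\to\infty$, $R_k/\rho_k\to\infty$ and $\tau_k>0$. Suppose that $\tau_kW_k$ is a solution (in the variable $w$) near $\bar B_{R_k}$, and that*
$$W_k(0)\le1,\qquad\max_{\partial B_{\rho_k}}W_k=\rho_k^2.$$
*Then there are $p\in\mathbb R^n$ and $c\ge0$ such that, along a subsequence,*
$$W_k\to|y-p|^2+c\ \text{ locally uniformly in }\mathbb R^n,\qquad\tau_k^{-2}\to c.$$

The case $c>0$ is a bubble, and the case $c=0$ is a neck. Steps 2 and 3 below adapt the idea of [LL] of comparing first-order expansions at infinity. That differentiability almost everywhere suffices for this was observed in [L1].

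*Proof.* By (b), $W_k\le\rho_k^2$ in $B_{\rho_k}$. By Lemma 2, $|\nabla\sqrt{W_k}|\le6$ in $B_{\rho_k/2}$. So a subsequence converges locally uniformly to a locally Lipschitz function $W\ge0$. Put $h(y)=W(y)-|y|^2$, and write $\langle\cdot\rangle_r$ for the average over $\partial B_r$.

*Step 1: $W>0$ almost everywhere, and $\langle h\rangle_r\ge0$ for all $r>0$.*

Fix $r$. Let $V_k=W_k^{-(n-2)/2}$ and $\mu_k=r^{n-2}\langle V_k\rangle_r$. The exterior Poisson integral
$$P_k(y)=r^{n-2}\Big\langle\frac{|y|^2-r^2}{|y-\cdot\,|^n}\,V_k\Big\rangle_r$$
is harmonic for $|y|>r$ and has boundary values $V_k$ on $\partial B_r$. Since $V_k>0$, we have $P_k(y)=(1+o(1))\mu_k|y|^{2-n}$ uniformly for $|y|\ge\rho_k$. By (b) and the maximum principle,
$$V_k\ge P_k-\max_{\partial B_{R_k}}P_k\quad\text{in }B_{R_k}\setminus \bar B_r.$$
Evaluate this at a point of $\partial B_{\rho_k}$ where $V_k=\rho_k^{2-n}$. Since $R_k/\rho_k\to\infty$, we get $1\ge(1+o(1))\mu_k$. Fatou's lemma gives
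$$\big\langle W^{-(n-2)/2}\big\rangle_r\le r^{2-n}.$$
Thus $W>0$ almost everywhere on each sphere, and $\langle W\rangle_r\ge r^2$ by Jensen's inequality.

*Step 2: if $W(x)>0$ and $W$ is differentiable at $x$, then*
$$h(y)\le\nabla h(x)\cdot y+o(|y|)\quad\text{as }|y|\to\infty.\tag{3}$$

Fix $0<S<\sqrt{W(x)}$. Uniformly for $y\in\partial B_{\rho_k}$ and $0<s\le S$, we have $y^*\to x$ as $k\to\infty$. So for large $k$,
$$(W_k)_{x,s}(y)\ge(1+o(1))\frac{W(x)}{S^2}\rho_k^2>\rho_k^2\ge W_k(y).$$
Lemma 1 gives $W_k\le(W_k)_{x,S}$ in $B_{\rho_k}\setminus B_S(x)$. Let $k\to\infty$ and then $S^2\uparrow W(x)$. For large $|y|$ we obtain
$$W(y)\le\frac{|y-x|^2}{W(x)}\,W\Big(x+W(x)\frac{y-x}{|y-x|^2}\Big)=|y-x|^2+\nabla W(x)\cdot(y-x)+o(|y|).$$
This is (3).

*Step 3: $h$ is affine.*

By Step 1 and Rademacher's theorem, Step 2 applies at almost every point. Let $\xi,\xi'$ be the values of $\nabla h$ at two such points. By (3),
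$$h(y)\le\min(\xi\cdot y,\xi'\cdot y)+o(|y|)=\tfrac12(\xi+\xi')\cdot y-\tfrac12|(\xi-\xi')\cdot y|+o(|y|).$$
Averaging gives $0\le\langle h\rangle_r\le-c_n|\xi-\xi'|\,r+o(r)$ with $c_n>0$, so $\xi=\xi'$. Thus the locally Lipschitz function $h$ is affine, and $W=|y-p|^2+c$ with $c=W(p)\ge0$.

*Step 4: $\tau_k^{-2}\to c$.*

Fix $\theta\in(0,1)$. For large $k$, the maximum of $W_k-(1+\theta)|y-p|^2$ over $\bar B_1(p)$ is attained in the interior and equals $c+o(1)$. Applying (c) to $\tau_kW_k$ gives $\tau_k^{-2}\le(1+\theta)(c+o(1))$. In the same way, the minimum of $W_k-(1-\theta)|y-p|^2$ gives $\tau_k^{-2}\ge(1-\theta)(c+o(1))$. Let $\theta\to0$. ∎

## 4. One bubble

For a solution in $B_3$ put $M=\max_{\bar B_2}w$. There is $c_0=c_0(n)>0$ such that
$$M\ge1,\qquad\max_{\partial B_r(x)}w\ge c_0r^2M\quad\text{for }x\in\bar B_2,\ 0<r\le\tfrac12.\tag{4}$$

For the first inequality, note that $w-M|y|^2$ attains its maximum $b\in(0,M]$ over $\bar B_2$ in the interior. By (c), $1\le Mb\le M^2$.

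For the second, let $\mu=\min_{\partial B_r(x)}u$, and let $G(x,y)\le|x-y|^{2-n}$ be the Green function of $B_3$, normalized to have singularity $|x-y|^{2-n}$. By (b), $u\ge\mu$ in $B_r(x)$ and $u\ge\mu r^{n-2}G(x,\cdot)$ in $B_3\setminus B_r(x)$. Since $G$ has a positive lower bound on $\bar B_2\times\bar B_2$, we get $\min_{\bar B_2}u\ge c(n)r^{n-2}\mu$, which is the claim.

**Proposition 4.** *For each $\epsilon>0$ there is $\delta(\epsilon)\in(0,\frac14]$, depending only on $n$ and $\epsilon$, with the following property. Let $u$ be a solution in $B_3$, let $0<\delta\le\delta(\epsilon)$, and let $z\in\bar B_{7/4}$ satisfy $w(z)\le\delta^3M$. Then every minimum point $\bar x$ of $w$ on $\bar B_\delta(z)$ satisfies*
$$|\bar x-z|\le\frac\delta4,\qquad w(\bar x)\le\delta,\qquad\Big|\frac u{U^{\bar x,u(\bar x)}}-1\Big|\le\epsilon\ \text{ on }\bar B_\delta(z).$$

*Proof.* Suppose not. Take counterexamples $w_k,M_k,z_k$ with $\delta_k\to0$ and minimum points $x_k\in\bar B_2$. Let $y_k\in\bar B_{\delta_k}(z_k)$ maximize the left side of the third inequality. We show that all three inequalities hold along a subsequence. We pass to subsequences without comment.

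Put
$$t_k=w_k(x_k),\qquad a_k=\frac1{\delta_k}\max_{\partial B_{\sqrt{\delta_k}}(x_k)}w_k,\qquad\ell_k=\sqrt{t_k/a_k}.$$
By (4), $a_k\ge c_0M_k$. Hence
$$\ell_k^2\le w_k(z_k)/a_k\le\delta_k^3/c_0=o(\delta_k^2).\tag{5}$$
For **any** radii $r_k\in[\ell_k,2\delta_k]$, the functions
$$W_k(y)=\frac{w_k(x_k+r_ky)}{a_kr_k^2}$$
satisfy the hypotheses of Lemma 3, with
$$\rho_k=\frac{\sqrt{\delta_k}}{r_k},\qquad R_k=\frac1{2r_k},\qquad\tau_k=a_kr_k,\qquad W_k(0)=\frac{\ell_k^2}{r_k^2}.$$
We make three choices of $r_k$.

*The centre: $r_k=\delta_k$.* By (5), $W_k$ tends to zero at $0$ and at $\zeta_k=(z_k-x_k)/\delta_k\in\bar B_1$. So the limit is $|y|^2$, and $\zeta_k\to0$. This gives the first inequality. It also shows that $x_k$ minimizes $w_k$ on $B_{\delta_k/2}(x_k)$. Hence, for every choice of $r_k$, the origin minimizes $W_k$ on $B_{1/4}$. This forces $p=0$ in Lemma 3, so that
$$W_k(y)=|y|^2+\ell_k^2/r_k^2+o(1)\quad\text{uniformly on }\bar B_1.\tag{6}$$

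*The height: $r_k=\ell_k$.* Now $c=1$, so $a_kt_k=\tau_k^2\to1$. In particular $t_k=\ell_k\sqrt{a_kt_k}=o(\delta_k)$, which gives the second inequality.

*The profile: $r_k=\max(\ell_k,|y_k-x_k|)$.* Evaluate (6) at $y=(y_k-x_k)/r_k\in\bar B_1$, where $|y|^2+\ell_k^2/r_k^2\ge1$. Multiplying by $a_kr_k^2$ and using $a_kt_k\to1$, we get
$$w_k(y_k)=(1+o(1))\big(t_k+a_k|y_k-x_k|^2\big)=(1+o(1))\Big(t_k+\frac{|y_k-x_k|^2}{t_k}\Big).$$
This gives the third inequality. ∎

## 5. Proof of the Theorem

Write $X\asymp Y$ if $X/Y$ lies between two positive constants depending only on $n$. Put
$$\sigma=\delta(\tfrac12),\qquad\delta_*=\min\{\delta(\epsilon),\sigma/2\},\qquad E=\{z\in\bar B_{3/2}:w(z)\le\sigma^3M\}.$$
Note that $\sigma$ depends only on $n$.

**The points: (i), (ii), (vi).** Let $z^1$ maximize $u$ on $\bar B_1$. Since $M\ge1$, we have $z^1\in E$ if $C_*$ is large. Extend $z^1$ to a maximal family $z^1,\dots,z^m\in E$ with mutual distances at least $\sigma$. Then $m\le\bar m(n)$ by comparing volumes, and the balls $B_\sigma(z^i)$ cover $E$.

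Let $x^i$ minimize $w$ on $\bar B_\sigma(z^i)$, and put $t_i=w(x^i)$. Proposition 4 gives
$$|x^i-z^i|\le\frac\sigma4,\qquad t_i\le\sigma,\qquad w(x)\asymp t_i+\frac{|x-x^i|^2}{t_i}\ \text{ on }\bar B_\sigma(z^i).\tag{7}$$
Thus $|x^i-x^j|\ge\sigma/2$ for $i\ne j$, and $\bar B_{\sigma/2}(x^i)\subset\bar B_\sigma(z^i)\subset\bar B_{7/4}$. This proves (i), (ii) and (vi).

**The heights: (iii).** The maximum of $w$ on $\partial B_{\sigma/2}(x^i)$ is $\asymp M$ by (4), and is $\asymp1/t_i$ by (7). Hence
$$t_i\asymp1/M\quad\text{for all }i,\tag{8}$$
which proves (iii).

**The profiles: (iv).** By (8) and (i), $t_i\le C(n)\,C_*^{-2/(n-2)}$. Choose $C_*=C_*(n,\epsilon)$ so large that $t_i\le\delta_*^3\le\delta_*^3M$. Then (iv) is Proposition 4 with $\delta=\delta_*$ and $z=\bar x=x^i$.

**Away from the points: (v).** Let $x\in B_{3/2}$ with $d(x)\ge\delta_*$. By (8), assertion (v) is equivalent to $w(x)\asymp M\,d(x)^2$.

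If $d(x)\le\sigma/2$, this follows from (7) and (8) for the nearest point $x^i$, because $t_i\le\delta_*\le d(x)$.

If $d(x)>\sigma/2$, then $d(x)\asymp1$ and $w(x)\le M$, so we need only $w(x)\ge c(n)M$. For $x\notin E$ this holds by definition. For $x\in E$ we have $x\in B_\sigma(z^i)$ for some $i$, and it follows from (7) and (8) because $|x-x^i|>\sigma/2$. ∎

## 6. Consequences

**The quantitative Liouville theorem** [LN, Theorem 1.5]. Let $u$ be a solution in $B_R$ with $u\ge\gamma>0$ in $B_{r_1}$. Let $\epsilon\in(0,\frac12]$ and $\delta=\delta(\epsilon)$, and let $R$ be large in terms of $n,\epsilon,\gamma,r_1$. Since $M\ge1$, Proposition 4 applies to $(R/3)^{(n-2)/2}u(Rx/3)$ at $z=0$. So a maximum point $\bar x$ of $u$ on $\bar B_{\delta R/3}$ satisfies
$$|u-U^{\bar x,u(\bar x)}|\le\epsilon\,U^{\bar x,u(\bar x)}\quad\text{on }\bar B_{\delta R/3}.$$
In particular $\gamma\,u(\bar x)|y-\bar x|^{n-2}\le2$ for $y\in B_{r_1}$. Taking $y=0$, and then any $y\in B_{r_1}$ with $|y-\bar x|\ge r_1/2$, gives
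$$|\bar x|\le2^{\frac1{n-2}}\gamma^{-\frac2{n-2}},\qquad u(\bar x)\le\frac{2^{n-1}}{\gamma\,r_1^{n-2}}.$$
This is the cited theorem, with radius $\delta R/6$.

**The Harnack inequality and the gradient estimate.** These are inputs in [LN]. Here they follow from the proof, with dimensional constants. Let $u$ be any solution in $B_3$ and let $z\in\bar B_{3/2}$. Either $w(z)>\sigma^3M$, or the argument for (8) gives $\bar x\in B_2$ with $w(z)\ge w(\bar x)\asymp1/M$. Together with $M\ge1$ and Lemma 2, this yields
$$\sup_{B_{3/2}}u\cdot\inf_{B_2}u\le C(n),\qquad\sup_{B_{3/2}}|\nabla\ln u|\le C(n)\Big(1+\sup_{B_2}u^{\frac2{n-2}}\Big).$$

## Appendix. The printed lower bound in (v)

This appendix is not used above. Take $f=\frac1{2n}\sum\lambda_i$ on $\Gamma=\{\sum\lambda_i>0\}$, which satisfies all hypotheses of [LN]. The equation is $-\Delta u=n(n-2)u^q$ with $q=\frac{n+2}{n-2}$. Suppose that the Theorem held with the lower bound
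$$u(x)\ge\frac1{K\delta_*^{n-2}u(x^1)}$$
in (v), where $K>1$ is independent of $\epsilon$. We derive a contradiction.

First take $u=U^{0,\mu}$ with $\mu$ large. By (ii) and (vi), $m=1$ and $x^1=0$. Since $\mu u\le1$ on $\partial B_1$, we must have $\delta_*\ge\delta_0:=K^{-1/(n-2)}$ for every $\epsilon$. It remains to show that (iv) cannot hold on a ball independent of $\epsilon$.

Let $\Omega\supset\bar B_3$ be an ellipsoid $\{\sum x_i^2/b_i^2<1\}$ that is not a ball. Let $\mathcal G$ be the inverse of $-\Delta$ on $\Omega$ with zero boundary values. For $T>0$, the map
$$\psi\mapsto T\,\frac{\mathcal G[(1+\psi)^q]}{\|\mathcal G[(1+\psi)^q]\|_\infty}$$
is a compact continuous self-map of $\{\psi\in C(\bar\Omega):0\le\psi\le T\}$. By Schauder's theorem it has a fixed point $\psi_T$, which is smooth by elliptic regularity. A suitable constant multiple $u_T$ of $1+\psi_T$ solves our equation and equals $\max u_T/(1+T)$ on $\partial\Omega$.

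By [GNN], a positive solution of $-\Delta\psi=F(\psi)$ in $\Omega$, with $F\in C^1$ and zero boundary values, satisfies $x_i\partial_i\psi<0$ where $x_i\ne0$. So $u_T$ decreases along rays from $0$, and $0$ is its only critical point in $\Omega$.

Moreover $u_T(0)\to\infty$ as $T\to\infty$. Otherwise a subsequence of $u_T/u_T(0)$ would converge in $C^1(\bar\Omega)$ to some $\varphi\ge0$ with $-\Delta\varphi=\kappa\varphi^q$, $\kappa\ge0$, $\varphi(0)=1$ and $\varphi|_{\partial\Omega}=0$. For $\kappa=0$ this violates the maximum principle. For $\kappa>0$ it violates Pohozaev's theorem [P] that this critical Dirichlet problem has no positive solution on a bounded star-shaped domain.

Now (vi) forces $x^1=0$ for $u_T$. Since (iv) holds on $B_{\delta_0}$ for every $\epsilon$ once $T$ is large,
$$h_T:=u_T(0)\,u_T\to|x|^{2-n}\quad\text{locally uniformly in }B_{\delta_0}\setminus\{0\}.$$
By monotonicity along rays, $h_T$ stays bounded on compact subsets of $\bar\Omega\setminus\{0\}$. On these sets $-\Delta h_T=n(n-2)u_T(0)^{1-q}h_T^q\to0$. By elliptic estimates, a subsequence converges there to a harmonic function that is constant on $\partial\Omega$. By analyticity this function is $|x|^{2-n}$. Hence $\Omega$ is a ball, a contradiction. ∎
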